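\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Local Monomialization of Arbitrary Extensions of Regular Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R\subset S$ be regular local rings, with $S$ dominating $R$. The extension is called monomial if there are regular parameters $(x_1,\ldots,x_m)$ in $R$ and $(y_1,\ldots,y_n)$ in $S$, units $\delta_i\in S$, and a matrix $(c_{ij})$ of natural numbers of rank $m$, such that
$$
x_i=\delta_i\,y_1^{c_{i1}}\cdots y_n^{c_{in}}\qquad(1\le i\le m).
$$
Cutkosky proved the following theorem, in \cite{C1} for finite extensions of quotient fields and in \cite{C2} in general.

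\begin{Theorem}[Cutkosky]\label{Cut}
Let $R\subset S$ be local domains essentially of finite type over a field of characteristic zero, with $S$ dominating $R$. Let $\nu$ be a valuation of the quotient field of $S$ which dominates $S$. Then there are sequences of monoidal transforms $R\to R'$ and $S\to S'$ along $\nu$ such that $R'\subset S'$ is a monomial extension of regular local rings.
\end{Theorem}

When this conclusion holds, we say that $R\subset S$ can be monomialized along $\nu$.

In this paper we remove the finite type hypothesis for valuations of rank 1. The rings $R$ and $S$ are arbitrary regular local rings containing $\mathbf Q$. They need not be excellent, and $S$ need not be essentially of finite type over $R$. Formal maps, analytic maps, and maps from formal germs to algebraic varieties are all included.

\subsection{Monoidal transforms and elements of infinite value}
A prime $P$ of $R$ is regular if $R/P$ is regular. The monoidal transform of $R$ along $\nu$ with center $P$ is the local ring of the blowup of $P$ which $\nu$ dominates. It has the same quotient field as $R$. In particular, no completion or \'etale extension is taken between consecutive transforms.

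Theorem \ref{Cut} cannot hold verbatim for all extensions. Osgood's homomorphism
\begin{equation}\label{Osg}
k[[x_1,x_2,x_3]]\to k[[u,v]],\qquad x_1=u,\quad x_2=uv,\quad x_3=uve^v,
\end{equation}
is injective, although its Jacobian matrix has rank 2. We will see that the missing relation appears after blowing up, as a series of infinite value.

Suppose that $\nu$ has rank 1. The completion $\hat R$ maps to the completion of the valued field. We write $H(R)$ for the kernel, which is the prime ideal of elements of infinite value. Its height can increase under monoidal transforms.

\subsection{Local monomialization}
Our first theorem decides when the conclusion of Theorem \ref{Cut} holds. Suppose that the residue field of $S$ is algebraic over that of $R$. Choose a subfield $k_0\subset R$ over which these residue fields are algebraic, and let $k$ be its algebraic closure in $\hat S$. Then $\hat S=k[[y_1,\ldots,y_n]]$. Let $\cJ\subset\hat S$ be the ideal of $m\times m$ minors of $(\partial x_i/\partial y_j)$, where $x_1,\ldots,x_m$ are regular parameters in $R$.

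\begin{Theorem}\label{A}
Let $R\subset S$ be regular local rings containing $\mathbf Q$, such that $S$ dominates $R$ and the residue field extension is algebraic. Let $\nu$ be a rank 1 valuation of the quotient field of $S$ which dominates $S$. Then $R\subset S$ can be monomialized along $\nu$ if and only if $\nu(\cJ)<\infty$.
\end{Theorem}

Our second theorem has no Jacobian hypothesis. It says that every extension becomes monomial, apart from parameters which are power series in the others in the completed field.

\begin{Theorem}\label{B}
Let $R\subset S$ be regular local rings containing $\mathbf Q$, such that $S$ dominates $R$ and the residue field extension is finitely generated. Let $\nu$ be a rank 1 valuation of the quotient field of $S$ which dominates $S$.

Then there are sequences of monoidal transforms $R\to R'$ and $S\to S'$ along $\nu$ with $S'$ dominating $R'$, regular parameters $(x_1,\ldots,x_m)$ in $R'$ and $(y_1,\ldots,y_n)$ in $S'$, and $d\le m$, such that the following hold.
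\begin{enumerate}
\item For $i\le d$ we have $x_i=\delta_i\prod_jy_j^{c_{ij}}$, where the $\delta_i$ are units in $S'$ and $(c_{ij})$ has rank $d$.
\item There are power series $\phi_j$ over a coefficient field of $\hat R'$ such that
$$
H(R')=\big(x_j-\phi_j(x_1,\ldots,x_d)\ :\ d<j\le m\big).
$$
\end{enumerate}
\end{Theorem}

By resolution of singularities, Theorem \ref{B} also holds for excellent local domains containing $\mathbf Q$.

The hypotheses are needed. Theorem \ref{A} fails for valuations of rank 2 (Example \ref{Rank2}), and in positive characteristic \cite{C5}. Theorem \ref{B} fails if the residue field extension is not finitely generated (Example \ref{Res}).

\subsection{Maps of power series rings}
For power series rings the Jacobian minors lie in $S$, so every nonzero minor has finite value. We obtain the following.

\begin{Theorem}\label{C}
Let $R\to S$ be an injective local $k$-homomorphism of formal power series rings over a field $k$ of characteristic zero, or of convergent power series rings over $k=\mathbf R$ or $\mathbf C$. Let $\rho$ be the rank of its Jacobian matrix. Let $\nu$ be a rank 1 valuation of the quotient field of $S$ which dominates $S$.
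\begin{enumerate}
\item The extension can be monomialized along $\nu$ if and only if $\rho=\dim R$.
\item Suppose that the residue field of $\nu$ is algebraic over $k$. Then, after monoidal transforms $R\to R'$ and $S\to S'$ along $\nu$, conclusion (1) of Theorem \ref{B} holds with $d=\rho$, and the image of $\hat R'$ in $\hat S'$ has dimension $\rho$.
\end{enumerate}
\end{Theorem}

Thus the gap between rank and dimension in (\ref{Osg}) disappears after finitely many monoidal transforms along any such valuation.

Analytic and quasianalytic maps were monomialized by Cutkosky \cite{C3} and by Belotto da Silva and Bierstone \cite{BB}. They use local blowups, whose centers need only be defined in small Euclidean neighborhoods. The centers in Theorem \ref{C} are algebraic over the original rings. Example \ref{Rank2} shows that this is a stronger requirement. A functorial approach using Kummer blowups is developed in \cite{ATW}.

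Our results are local. They do not settle the main global problems of the subject, which are monomialization by global blowups and strong factorization. For strong factorization in dimension three, see \cite{TZ}.

We now outline the proof. It is natural to truncate the equations of $R\subset S$ and apply Theorem \ref{Cut}. This is circular, since the precision needed depends on the transforms which that theorem produces. We first blow up until the square of the Jacobian divides the truncation error. Tougeron's implicit function argument \cite{To} then makes the map exactly algebraic in new formal coordinates (Section \ref{Alg}). The transforms found in these coordinates are carried back to $S$ by Section \ref{App}. For this the denominators which they introduce must be monomials, and we arrange that in Section \ref{Log}.

Several ingredients come from earlier work. Approximating formal centers by algebraic ones, and stabilizing the ideal of infinite value, are ideas of \cite{C1} and \cite{C2}. Theorem \ref{Strong} is close to the refinement of Theorem \ref{Cut} in \cite{C4}. The ideal $H(R)$ is the implicit ideal of \cite{HOST}. Results like Lemma \ref{Stable} appear in \cite{CG} for algebraic local rings and in \cite{Sa} for quasi-excellent rings.

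\section{Notations}\label{Not}

All rings contain $\mathbf Q$. For a local domain $A$, we write $m(A)$, $k(A)$, $Q(A)$ and $\hat A$ for its maximal ideal, residue field, quotient field and completion. We abbreviate ``regular system of parameters'' to rsp.

We embed the given valued field in a complete, algebraically closed field with a real valuation, also denoted by $\nu$. Let $W$ be its valuation ring. A \emph{valued local ring} is a regular local ring $A$ with a local homomorphism $A\to W$. We write $A\subset W$ if this homomorphism is injective. The value $\nu(f)\le\infty$ of $f\in A$ is the value of its image, and $\nu(I)$ is the least value of an element of the ideal $I$. Since $\nu(m(A))>0$, the completion $\hat A$ is again a valued local ring. The kernel of $\hat A\to W$ is $H(A)$.

Let $P=(p_1,\ldots,p_e)$ be generated by part of an rsp of $A$, with $\nu(p_1)=\nu(P)<\infty$. The monoidal transform along $\nu$ with center $P$ is the localization of $A[P/p_1]$ at the preimage of $m(W)$. We call $p_1$ its \emph{exceptional equation}. We allow $e=1$. An MTS is a finite sequence of monoidal transforms along $\nu$.

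A \emph{boundary} is a part of an rsp. A \emph{monomial} in a boundary is a unit times a product of nonnegative powers of its elements. A center is \emph{permissible} if it is generated by part of an rsp which contains the boundary. The boundary of the transform then consists of the exceptional equation and those strict transforms of boundary elements which are not units. An MTS is \emph{toric} if each center is generated by boundary elements.

We use principalization in the following form (\cite{H}, \cite{Te}).

\begin{Theorem}[Hironaka]\label{Hir}
Let $A$ be an excellent regular local ring containing $\mathbf Q$, with a boundary, and let $I\ne0$ be an ideal. There is a sequence of blowups of ${\rm Spec}\,A$, with permissible centers lying over $V(I)$, after which $I$ is locally generated by a monomial in the boundary.
\end{Theorem}

Suppose that $S\subset W$. Every subfield of $S$ lies in a subfield $k_1\subset S$ over which $k(S)$ is algebraic. By Hensel's lemma, the algebraic closure $k$ of $k_1$ in $\hat S$ is a coefficient field. The domain $S[k]\subset\hat S$ is integral over $S$, and $H(S)\cap S=0$. Hence
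\begin{equation}\label{Fin}
H(S)\cap S[k]=0.
\end{equation}
In particular, if $y$ is an rsp of $S$, then $k[y]_{(y)}\subset W$, and this ring has the same completion as $S$.

\begin{Lemma}\label{Lift}
Let $A\subset B\subset W$. Suppose that $x$ is an rsp of $A$ and $(x,z)$ is an rsp of $B$. For every MTS $A\to A'$ there is an MTS $B\to B'$, with $B'$ a localization of $B[A']$, such that $(x',z)$ is part of an rsp of $B'$ for any rsp $x'$ of $A'$. If $k(B)$ is algebraic over $k(A)$, then $(x',z)$ is an rsp.
\end{Lemma}

\begin{proof}
The map $A\to B$ is flat, and blowups commute with flat base change. So at each stage $A_i$ we obtain a localization $B_i$ of $A_i\otimes_AB$, flat over $A_i$. Its closed fiber is a localization of $k(A_i)\otimes_{k(A)}B/(x)$. Since $k(A_i)$ is finitely generated and separable over $k(A)$, this fiber is regular, with $z$ part of an rsp. Hence each center generates a regular prime of $B_i$, and the first claim follows. The ring $B'/(x',z)$ is a localization of $k(A')\otimes_{k(A)}k(B)$. It is a field if $k(B)$ is algebraic over $k(A)$.
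\end{proof}

\begin{Lemma}\label{Den}
Let $A\to A'$ be an MTS whose exceptional equations are all monomials in a boundary $u$ of $A'$. Then every element of $A'$ has the form $g/h$, where $g,h\in A$ and $h$ is a monomial in $u$.
\end{Lemma}

\begin{proof}
Let $C\subset Q(A)$ be the ring of all such fractions. If an element of $C$ is a monomial in $u$, then so is its numerator, and the element is invertible in $C$. Suppose that a ring $A_i$ of the sequence lies in $C$. Then the next exceptional equation $p$ is invertible in $C$, so $A_i[P/p]\subset C$. The elements inverted to form $A_{i+1}$ are units of $A'$, so they are also invertible in $C$. Thus $A_{i+1}\subset C$.
\end{proof}

\section{Perron transforms}

The following lemma goes back to Zariski \cite{Z}.

\begin{Lemma}\label{Per}
Let $A$ be a valued local ring with a boundary $u$ whose elements have finite value. Suppose that $(u,z)$ is part of an rsp. Let $\mathcal M$ be a finite set of Laurent monomials in $u$ of nonnegative value. There is a toric MTS $A\to A'$, with final boundary $v$, such that:
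\begin{enumerate}
\item $(v,z)$ is part of an rsp of $A'$;
\item the values of the $v_j$ are rationally independent;
\item every element of $\mathcal M$ is a monomial in $v$.
\end{enumerate}
If the $\nu(u_i)$ are rationally independent, then $k(A')=k(A)$, and $u$ and $v$ generate the same multiplicative group.
\end{Lemma}

\begin{proof}
Toric transforms preserve (1) and take monomials to monomials. So we may treat the elements of $\mathcal M$ one at a time.

Let $c_i$ be the exponents of such an element in the current boundary. If both signs occur, fix $i$ with $|c_i|$ maximal, and blow up $(u_i,u_j)$ for some $j$ with $c_ic_j<0$. One of $c_i,c_j$ is replaced by $c_i+c_j$. The other is kept, or is deleted if $\nu(u_i)=\nu(u_j)$. If $c_i$ is replaced or deleted, fewer exponents have absolute value $|c_i|$. Otherwise fewer exponents have sign opposite to $c_i$, and we repeat with the same $i$. So the process stops. The exponents then have one sign, and they are nonnegative because the value is nonnegative.

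To obtain (2), add to $\mathcal M$ a basis of the group of power products of $u$ of value zero, together with the inverses of these elements. They all become units. The $v_j$ are power products of $u$, so no nontrivial power product of $v$ has value zero. If the $\nu(u_i)$ are independent, no deletion ever occurs, which gives the last statement.
\end{proof}

\section{Approximation of MTSs}\label{App}

\begin{Definition}
Let $A$ and $B$ be valued local rings and let $\lambda>0$. A \emph{$\lambda$-approximation} is an isomorphism $\theta:A/I\to B/J$, where $I\subset m(A)^2$ and $J\subset m(B)^2$, such that $\nu(a-b)\ge\lambda$ whenever $\theta(a+I)=b+J$. The difference is taken in $W$. We say that such $a$ and $b$ \emph{correspond}.
\end{Definition}

Elements which correspond to part of an rsp of $B$ form part of an rsp of $A$.

\begin{Lemma}\label{Copy}
Let $B\to B'$ be an MTS. There is a constant $c$ with the following property. For every $\lambda$-approximation $\theta:A/I\to B/J$ with $\lambda>c$, there are an MTS $A\to A'$ and a $(\lambda-c)$-approximation $A'/IA'\to B'/JB'$ compatible with $\theta$.
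\end{Lemma}

\begin{proof}
It suffices to treat one transform. Let its center be $P=(p_1,\ldots,p_e)$, and put $c=\nu(p_1)=\nu(P)$. Choose $q_i\in A$ corresponding to $p_i$. They generate a regular prime $P'$, and $\nu(q_1)=c=\nu(P')$. We have
$$
A[P'/q_1]=A[T_2,\ldots,T_e]/(q_1T_i-q_i),
$$
and similarly for $B[P/p_1]$. So $\theta$ extends to an isomorphism of these rings modulo $I$ and $J$. The identity
$$
\frac{q_i}{q_1}-\frac{p_i}{p_1}=\frac{q_i-p_i}{q_1}+\frac{p_i}{p_1}\cdot\frac{p_1-q_1}{q_1}
$$
shows that corresponding elements differ by a value at least $\lambda-c>0$. Hence the preimages of $m(W)$ correspond, and we localize at them.
\end{proof}

\begin{Lemma}\label{Div}
Let $\fa\subset m(A)$ and $\fb\subset m(B)$ be ideals, and let $\theta:A/\fa^N\to B/\fb^N$ be an isomorphism taking $\fa/\fa^N$ onto $\fb/\fb^N$. Suppose that $g=ht$ in $B$, and that $\fb^e\subset hB$ with $e<N$. If $g',h',t'\in A$ correspond to $g,h,t$, then
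$$
\fa^e\subset h'A\qquad\text{and}\qquad g'\in h'(t'+\fa^{N-e}).
$$
\end{Lemma}

\begin{proof}
We have $\fa^e\subset h'A+\fa^N$, so $\fa^e\subset h'A$ by Nakayama's lemma. Hence $g'-h't'\in\fa^N\subset h'\fa^{N-e}$.
\end{proof}

\begin{Lemma}\label{Cof}
Let $S\subset W$ be a regular local ring, and let $t\in Q(S)$ have $\nu(t)\ge0$. Then there is an MTS $S\to S'$ with $t\in S'$.
\end{Lemma}

\begin{proof}
Write $t=g/h$ with $g,h\in S$, and choose $e$ with $e\nu(m(S))>\nu(h)$. Let $B=k[y]_{(y)}$ be as in Section \ref{Not}. Let $g_N,h_N\in k[y]$ be the truncations of $g,h$ modulo $(y)^N$.

By Theorem \ref{Hir}, there is an MTS $B\to B'$ which makes the ideal $(g_e,h_e)+(y)^e$ principal. This ideal has value $\nu(h)$. For $N>e$ it contains $g_N$ and $h_N$, and it is generated by $h_N$. For large $N$, apply Lemma \ref{Copy} to $S/m(S)^N\cong B/m(B)^N$. Lemma \ref{Div}, with $\fa=m(S)S'$ and $\fb=(y)B'$, gives $g\in hS'$.
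\end{proof}

\section{Extensions of algebraic local rings}\label{Log}

\begin{Definition}
An extension $A\subset B\subset W$ of regular local rings is \emph{prepared} if there are an rsp $(u_1,\ldots,u_r,z_1,\ldots,z_l)$ of $A$ and elements $v_1,\ldots,v_s\in B$ such that:
\begin{enumerate}
\item $(v,z)$ is part of an rsp of $B$;
\item the $\nu(u_i)$ are rationally independent, and so are the $\nu(v_j)$;
\item each $u_i$ is a monomial in $v$.
\end{enumerate}
\end{Definition}

By (2), the matrix of exponents in (3) has rank $r$. So a prepared extension is monomial.

In the rest of this section, $A\subset B\subset W$ are regular local rings essentially of finite type over a field $k_0$. For a boundary $D$ of $A$, let $\Omega_A(\log D)$ be the module of logarithmic differentials over $k_0$. It has a basis consisting of the $du/u$ for $u\in D$, the differentials of the remaining parameters, and the differentials of lifts of a transcendence basis of $k(A)$ over $k_0$.

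Let $E$ be a boundary of $B$. We call $(A,D)\subset(B,E)$ \emph{log smooth} if the elements of $D$ are monomials in $E$, and a basis of $\Omega_A(\log D)$ extends to a basis of $\Omega_B(\log E)$. The second condition can be checked after extending scalars to the valuation ring $V=W\cap Q(B)$.

We need two observations. First, suppose that the extension is log smooth and $(D,z)$ is part of an rsp of $A$. Then
\begin{equation}\label{Par}
(E,z)\text{ is part of an rsp of }B.
\end{equation}
Indeed, if $\sum a_jz_j\in(E)+m(B)^2$, then $\sum a_jdz_j\in m(B)\Omega_B(\log E)$, so all $a_j\in m(B)$.

Second, let $(A,D)\to(A_1,D_1)$ be a monoidal transform whose permissible center is generated by some elements of $D$ and by further parameters $z_1,\ldots,z_e$. Let $p$ be its exceptional equation. Then
\begin{equation}\label{Diff}
\Omega_{A_1}(\log D_1)=A_1\Omega_A(\log D)+\sum_jA_1\frac{dz_j}{p}.
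\end{equation}
Indeed, we may take $p$ to be one of the given generators, so that both sides contain $dp/p$. Then use $d(z_j/p)=dz_j/p-(z_j/p)\,dp/p$. In particular, a toric MTS of $B$ preserves log smoothness.

\begin{Lemma}\label{Smooth}
Suppose that $(A,D)\subset(B,E)$ is log smooth, and let $(A,D)\to(A_1,D_1)$ be a monoidal transform along $\nu$ with permissible center $P$. Then there is an MTS $(B,E)\to(B_1,E_1)$ with permissible centers such that $(A_1,D_1)\subset(B_1,E_1)$ is log smooth.
\end{Lemma}

\begin{proof}
Write $P=(u_1,\ldots,u_a,z_1,\ldots,z_e)$ as above, with $u_i\in D$. If $a=0$, blow up $(z)B$, which is permissible by (\ref{Par}).

If $a>0$, use Lemma \ref{Per} to make $(u_1,\ldots,u_a)B$ principal, generated by a monomial $M$ in $E$. If $e=0$, stop. Otherwise choose $v\in E$ dividing $M$, and blow up $(v,z_1,\ldots,z_e)$. This center is permissible by (\ref{Par}). If $\nu(z_j)\le\nu(v)$ for some $j$, then $P$ has become principal. If not, the $z_j/v$ together with $E$ are part of an rsp, and we repeat with $M/v$ and the $z_j/v$. This process stops, at the latest when $M$ is exhausted.

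In every case $PB_1$ is generated by a monomial in $E_1$. So $A_1\subset B_1$, and the elements of $D_1$ are monomials in $E_1$. When $e>0$, the product of the exceptional equations of the nontoric steps generates $PB_1=pB_1$. Repeated use of (\ref{Diff}) gives
$$
V\Omega_{B_1}(\log E_1)=V\Omega_B(\log E)+\sum_jV\frac{dz_j}{p}.
$$
Take a basis of $\Omega_A(\log D)$ containing the $dz_j$, and extend it to a basis of $\Omega_B(\log E)$. Replacing each $dz_j$ by $dz_j/p$ gives bases over $V$ of the two new modules. So the new extension is log smooth.
\end{proof}

\begin{Theorem}\label{Strong}
There are MTSs $A\to A'$ and $B\to B'$ such that $A'\subset B'$ is prepared, and:
\begin{enumerate}
\item every element of $A'$ has the form $g/h$, where $g,h\in A$ and $h$ is a monomial in $u_1,\ldots,u_r$;
\item some power of $m(B)B'$ is contained in $u_1\cdots u_rB'$.
\end{enumerate}
\end{Theorem}

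\begin{proof}
By Theorem \ref{Cut}, there are MTSs $A\to A_1$ and $B\to B_1$ such that $A_1\subset B_1$ is monomial, in parameters $x$ and $y$. Take all of $x$ and all of $y$ as boundaries. This extension is log smooth. Indeed, the $dx_i/x_i$ have linearly independent residues, since $(c_{ij})$ has maximal rank. The differentials of a transcendence basis of $k(A_1)$ remain independent in $\Omega_{k(B_1)/k_0}$.

Apply Theorem \ref{Hir} to $A_1$ and the product of the exceptional equations of $A\to A_1$. Then apply Lemma \ref{Per}. We reach a ring $A'$ whose boundary $u$ has rationally independent values, and in which all exceptional equations of $A\to A'$ are monomials. Lemma \ref{Den} gives (1). By Lemma \ref{Smooth}, there is an MTS $B_1\to B_2$ with permissible centers such that $A'\subset B_2$ is log smooth.

The $y_j$ and the $u_i$ are monomials in the boundary of $B_2$. Choose $N$ such that $N\nu(y_j)\ge\nu(u_1\cdots u_r)$ for all $j$. Lemma \ref{Per} gives a toric MTS $B_2\to B'$, with boundary $v$ of independent values, such that $u_1\cdots u_r$ divides each $y_j^N$. This gives (2). The extension $A'\subset B'$ is log smooth, so it is prepared by (\ref{Par}).
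\end{proof}

\section{Algebraization}\label{Alg}

In this section $S\subset W$ is a regular local ring with rsp $y_1,\ldots,y_n$, and $k_0\subset S$ is a field. We choose a coefficient field $k\supset k_0$ of $\hat S$ as in Section \ref{Not}. We suppose that $x_1,\ldots,x_m\in m(S)$ are such that some $m\times m$ minor of $(\partial x_i/\partial y_j)$ has finite value. The $x_i$ are then algebraically independent over $k$. Put $A=k_0[x]_{(x)}$.

\begin{Lemma}\label{Toug}
Let $B_0=k[y]_{(y)}$. There are an MTS $B_0\to B_2$ and a regular local ring $B\subset\hat B_2$, essentially of finite type over $k$, such that $\hat B=\hat B_2$, $A\subset B$, and $B\to W$ is injective.
\end{Lemma}

\begin{proof}
After reordering the $y_j$, put $f=(x_1,\ldots,x_m,y_{m+1},\ldots,y_n)$, so that $\Theta=\det(\partial f_i/\partial y_j)$ has finite value. Choose $a$ with $a\nu(m(S))>\nu(\Theta)$. Let $\Theta_0\in k[y]$ be the truncation of $\Theta$ modulo $(y)^a$. Then $\nu(\Theta_0)=\nu(\Theta)$.

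By Theorem \ref{Hir}, there is an MTS $B_0\to B_1$ such that $\Theta_0$, the $y_i$, and all exceptional equations are monomials in a boundary $w_1,\ldots,w_b$. The Jacobian determinant $\Delta_1$ of $B_1$ over $B_0$ is, up to a unit, a product of exceptional equations. So
$$
M=\Theta_0\,\Delta_1\,w_1\cdots w_b
$$
is a monomial. Choose $e$ with $e\nu(m(S))\ge\nu(M)$. By Lemma \ref{Per}, there is a toric MTS $B_1\to B_2$ such that
\begin{equation}\label{Dv}
(y)^aB_2\subset\Theta_0\,m(B_2),\qquad (y)^eB_2\subset MB_2.
\end{equation}
Toric transforms do not change logarithmic differentials. Hence the Jacobian determinant $\Delta_2$ of $B_2$ over $B_0$ divides $\Delta_1w_1\cdots w_b$.

Fix $N>\max(a,2e+2)$, and let $p_i\in k[y]$ be the truncation of $f_i$ modulo $(y)^N$. Then $\det(\partial p_i/\partial y_j)\equiv\Theta_0$ modulo $(y)^a$. By (\ref{Dv}), this determinant is a unit times $\Theta_0$ in $B_2$.

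Choose $t_1,\ldots,t_n\in B_2$ whose differentials are a basis of $\Omega_{B_2/k}$. Put $P=(\partial p_i/\partial t_j)$ and $\Delta=\det P$. Then $\Delta$ is a unit times $\Theta_0\Delta_2$, so it divides $M$. By (\ref{Dv}), in $\hat B_2$ we have
$$
f-p=\Delta^2g,\qquad g_i\in m(\hat B_2)^2.
$$

For a vector $\eta$ with entries in $m(\hat B_2)^2$, Taylor's formula
$$
\alpha(h)=\sum_{I\in\mathbf N^n}\frac{1}{I!}\frac{\partial^Ih}{\partial t^I}(\Delta\eta)^I
$$
defines a $k$-homomorphism $\alpha:B_2\to\hat B_2$. We have
$$
\alpha(p)=p+\Delta P\eta+\Delta^2G(\eta),
$$
where $G$ is a vector of power series of order at least 2 with coefficients in $\hat B_2$. The equation
$$
\eta={\rm adj}(P)\big(g-G(\eta)\big)
$$
has a solution with entries in $m(\hat B_2)^2$, found by iteration from $\eta=0$. Multiplying the equation by $\Delta P$ shows that $\alpha(p)=f$ for this solution.

Since $\alpha$ agrees with the inclusion modulo $m(\hat B_2)^2$, it extends to an automorphism of $\hat B_2$. Put $B=\alpha(B_2)$. This ring has completion $\hat B_2$ and contains $A$. The $f_i$ are a transcendence basis of $Q(B)$ over $k$. So every nonzero prime of $B$ contains a nonzero element of $k[f]$. Such an element comes from $S[k]$, and it has finite value by (\ref{Fin}). Hence $B\to W$ is injective.
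\end{proof}

\begin{Theorem}\label{Main}
There are MTSs $A\to A'$ and $S\to S'$ such that $A'\subset S'$ is prepared.
\end{Theorem}

\begin{proof}
Let $B_0\to B_2$ and $B$ be as in Lemma \ref{Toug}. The ring $B$ is a localization of a smooth $k$-algebra, which descends to a subfield $k_2\subset k$ finitely generated over $k_0$. Enlarging $k_2$, we obtain a regular local ring $C\subset B$ with the following properties. It is essentially of finite type over $k_2$, and hence over $k_0$. It contains $A$ and generators of $m(B)$. Finally, $B$ dominates $C$ and is a localization of $C\otimes_{k_2}k$.

Apply Theorem \ref{Strong} to $A\subset C$, and lift the MTS of $C$ by Lemma \ref{Lift}. We obtain MTSs $A\to A'$ and $B\to B'$ such that $A'\subset B'$ is prepared, with elements $u,z,v$. Put $\fb=m(B)B'$.

Choose a finite set $T\subset A'$, containing $u$ and $z$, such that $A'$ is a localization of $A[T]$. By (1) and (2) of Theorem \ref{Strong}, there is an $e$ such that $\fb^e\subset u_iB'$ for all $i$, and such that each $t\in T$ can be written
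\begin{equation}\label{Frac}
t=g/h,\qquad g,h\in A,\quad \fb^e\subset hB'.
\end{equation}
All of these data are now fixed.

Let $N$ be large. Apply Lemma \ref{Copy} to $S/m(S)^N\cong B_0/m(B_0)^N$ and the MTS $B_0\to B_2$. We obtain an MTS $S\to S_2$. Passing to quotients, and using $\hat B_2=\hat B$, we get a $\lambda_N$-approximation
$$
S_2/m(S_2)^N\cong B/m(B)^N,
$$
where $\lambda_N\to\infty$ as $N\to\infty$. Each element of $A$ corresponds to itself, since in $\hat B_2$ it is congruent to its truncation modulo $(y)^N$.

Apply Lemma \ref{Copy} again, to $B\to B'$. We obtain an MTS $S_2\to S'$ and an approximation
$$
S'/\fa^N\cong B'/\fb^N,\qquad \fa=m(S_2)S'.
$$
It takes $\fa$ onto $\fb$, and each element of $A$ still corresponds to itself.

Let $t\in T$, and let $t'\in S'$ correspond to $t\in B'$. By (\ref{Frac}) and Lemma \ref{Div},
\begin{equation}\label{Cong}
t\in S'\qquad\text{and}\qquad t\equiv t'\pmod{\fa^{N-e}}.
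\end{equation}
In particular $A'\subset S'$.

Choose $v_j'\in S'$ corresponding to $v_j$. For large $N$ we have $\nu(v_j')=\nu(v_j)$, and (\ref{Cong}) shows that $(v',z)$ is part of an rsp of $S'$. Write $u_i=\delta_iv^{c_i}$ in $B'$. By (\ref{Cong}), $u_i\equiv\delta_i'(v')^{c_i}$ modulo $\fa^{N-e}$, where $\delta'_i$ is a unit. By Lemma \ref{Div}, $\fa^e\subset(v')^{c_i}S'$. So for $N>2e$, $u_i$ is a unit times $(v')^{c_i}$ in $S'$. Thus $A'\subset S'$ is prepared.
\end{proof}

\begin{Theorem}\label{Int}
Suppose in addition that the residue field of $\nu$ on $Q(S)$ is algebraic over $k(S)$, and that the residue field of $\nu$ on $k_0(x)$ is algebraic over $k_0$. Let $f_1,\ldots,f_q\in m(S)$ be such that the Jacobian matrix of $(x,f)$ has rank $m$ over $Q(\hat S)$.

Then the MTSs in Theorem \ref{Main} can be chosen so that each $f_i$ is integral over $k'[[u,z]]\subset\hat S'$. Here $k'$ is the algebraic closure of $k$ in $\hat S'$.
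\end{Theorem}

\begin{proof}
Start with the MTSs of Theorem \ref{Main}. By the hypotheses, $k'$ is a coefficient field, finite over $k$, and $(u,z)$ is a transcendence basis of $k_0(x)$ over $k_0$. Write $\hat S'=k'[[v,z,w]]$. The exponent vectors $c_1,\ldots,c_r$ are linearly independent, and units with residue 1 have roots of all orders. So we can multiply the $v_j$ by units to obtain $\bar v_j\in\hat S'$ with
$$
u_i=\gamma_i\bar v^{c_i},\qquad\gamma_i\in k'.
$$

Consider the $k'$-derivations $\partial/\partial w_j$ and $\sum a_j\bar v_j\,\partial/\partial\bar v_j$, where $a\in\mathbf Q^s$ is orthogonal to all $c_i$. They kill $u$ and $z$. Over $Q(\hat S')$, the $dx_i$ span the same $m$-dimensional space as the $du_i$ and $dz_j$. By the chain rule and the rank hypothesis, this space contains the $df_i$. So the derivations kill each $f_i$.

It follows that $f_i$ is a series in $z$ and in the $\bar v^b$ with $b\in\mathbf N^s\cap\sum\mathbf Qc_j$. These power products form a finitely generated monoid, say with generators $M_1,\ldots,M_t\ne1$. Thus $f_i\in k'[[M,z]]$. For some $e>0$, each $M_j^e$ is a constant times a Laurent power product of $u$, of positive value.

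By Lemma \ref{Per}, there is a toric MTS $A'\to A''$, with boundary $u''$, such that each $M_j^e$ is a constant times a product of nonnegative powers of $u''$. There is then a toric MTS $S'\to S''$ in which the $u_i''$ are monomials. The extension $A''\subset S''$ is prepared, and the residue fields are unchanged. In $\hat S''$, the image of $k'[[M,z]]$ is finite over the image of $k'[[M^e,z]]$, which lies in $k'[[u'',z]]$.
\end{proof}

\section{The prime ideal of infinite value}

We call a regular local ring $S\subset W$ \emph{stable} if it has the following three properties. The residue field of $\nu$ on $Q(S)$ is algebraic over $k(S)$. The prime $H(S)$ is regular. For every MTS $S\to S'$, we have ${\rm ht}\,H(S')\le{\rm ht}\,H(S)$.

\begin{Lemma}\label{Stable}
For every regular local ring $S\subset W$ there is an MTS $S\to S'$ with $S'$ stable.
\end{Lemma}

\begin{proof}
The residue field of $\nu$ on $Q(S)$ has finite transcendence degree over $k(S)$ (Appendix 2 of \cite{ZS}). So Lemma \ref{Cof} gives the first property. Heights are bounded by $\dim S$. After a further MTS, we may therefore assume that $e={\rm ht}\,H(S)$ cannot be increased. If $e=0$ we are done, so suppose that $e>0$.

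Let $B=\hat S$. Let $B\to B_1$ be the transform with center $m(B)$, and take the exceptional equation as boundary. For each ring $B_i$ in an MTS of $B$, let $H_i$ be the kernel of $B_i\to W$. Exceptional equations have finite value, so $(B_i)_{H_i}=B_{H(S)}$.

Apply Theorem \ref{Hir} to the ideal $H_1$ of the excellent ring $B_1$. Follow the resulting sequence along $\nu$ as long as the centers have finite value. During this process the boundary has finite value, so $H_1$ cannot become monomial. We therefore reach a ring $B_i$ in which the next center $P$ is contained in $H_i$. Since $H_1\subset P$, localizing at $H_i$ shows that $P=H_i$. As $P$ is permissible, $H_i=(z_1,\ldots,z_e)$, where $z$ and the boundary together are part of an rsp.

By Lemma \ref{Den}, $z_j=g_j/h$, where $g_j,h\in B$ and $h$ is a monomial in the boundary. Then $g_j\in H(S)$. The ideal $m(B)B_i$ is generated by a monomial. So Lemma \ref{Per} gives a toric MTS $B_i\to B'$ and an integer $c$ such that $m(B)^cB'\subset hB'$. The $z_j$ remain part of an rsp of $B'$.

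For large $N$, apply Lemma \ref{Copy} to $S/m(S)^N\cong B/m(B)^N$ and $B\to B'$. Let $S\to S'$ be the resulting MTS, and put $\fa=m(S)S'$. Choose $h'\in S$ corresponding to $h$, and $z_j'\in S'$ corresponding to $z_j$. Then $g_j\equiv h'z_j'$ modulo $\fa^N\hat S'$, and $\fa^c\subset h'S'$ by Lemma \ref{Div}. Hence
$$
g_j=h'(z_j'+\omega_j),\qquad\omega_j\in\fa^{N-c}\hat S'\subset m(\hat S')^2.
$$
Since $\nu(h')<\infty$, the elements $z_j'+\omega_j$ lie in $H(S')$. They are part of an rsp, and ${\rm ht}\,H(S')\le e$. So they generate $H(S')$, and $S'$ is stable.
\end{proof}

The argument for the next lemma is taken from Section 6 of \cite{C2}.

\begin{Lemma}\label{Coef}
Let $\kappa\subset L\subset W$ be fields, with $L$ finitely generated over $\kappa$. Let $\xi_1,\ldots,\xi_a\in m(W)$ be such that the residue field of $\nu$ on $\kappa(\xi)$ is algebraic over $\kappa$. If evaluation at $\xi$ is injective on $\kappa[[X_1,\ldots,X_a]]$, then it is injective on $L[[X_1,\ldots,X_a]]$.
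\end{Lemma}

\begin{proof}
Let $t$ be a transcendence basis of $L$ over $\kappa$. The domain $L[[X]]$ is finite over $\kappa(t)[[X]]$, so we may assume that $L=\kappa(t)$. The residues of $t$ are algebraically independent over the residue field of $\kappa(\xi)$. Hence $\nu(\sum g_It^I)=\min\nu(g_I)$ for $g_I\in\kappa(\xi)$.

Suppose that $F\in L[[X]]$ and $F(\xi)=0$. Fix $N$. By Chevalley's theorem (Theorem 13, Chapter VIII of \cite{ZS}), there is a $\lambda$ such that every $g\in\kappa[[X]]$ with $\nu(g(\xi))>\lambda$ lies in $(X)^N$. A sufficiently long truncation of $F$ has value greater than $\lambda$. Clear its denominators and expand in $t$. Every coefficient then has value greater than $\lambda$, and so lies in $(X)^N$. Thus $F\in(X)^N$ for all $N$, and $F=0$.
\end{proof}

\section{Monomialization}

We first prove a necessary condition, which holds for valuations of any rank.

\begin{Lemma}\label{Nec}
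Let $R$, $S$ and $\cJ$ be as in Theorem \ref{A}. Suppose that $R\to R'$ and $S\to S'$ are sequences of monoidal transforms such that $R'\subset S'$ is monomial. If $\fq$ is a prime of $\hat S'$ with $\fq\cap R=0$, then $\cJ\hat S'\not\subset\fq$.
\end{Lemma}

\begin{proof}
Let $x'$ and $y'$ be parameters giving the monomial form. Let $t_1,\ldots,t_a\in R'$ lift a transcendence basis of $k(R')$ over $k_0$. By the dimension formula, $a+\dim R'=m$. Choose a coefficient field of $\hat S'$ containing $k_0(t)$. Extend the $\partial/\partial t_i$ to this field, and let them act on the coefficients of series in $y'$. Add the derivations $y_j'\,\partial/\partial y_j'$, where $j$ runs over the columns of a nonzero maximal minor of $(c_{ij})$.

We obtain $k_0$-derivations $\partial_1,\ldots,\partial_m$ of $\hat S'$. The determinant of their values on $(t,x')$ is a unit times $\prod x_i'$, so it is not in $\fq$. Each $t_i$ and $x_i'$ is a quotient of elements of $R$. By the chain rule in $\hat R$, this determinant is a multiple of $\det(\partial_ix_j)$ in $\hat S'_{\fq}$. By the chain rule in $\hat S$, we have $\det(\partial_ix_j)\in\cJ\hat S'$.
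\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity is Lemma \ref{Nec} with $\fq=H(S')$.

Conversely, suppose that $\nu(\cJ)<\infty$. Apply Theorem \ref{Main} to $A=k_0[x]_{(x)}$, where $x$ is an rsp of $R$. Lift $A\to A'$ to an MTS $R\to R'$ by Lemma \ref{Lift}. Then $R'$ is a localization of $R[A']$, so $S'$ dominates $R'$. Moreover $(u,z)$ is an rsp of $R'$. Hence $R'\subset S'$ is prepared, and therefore monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Nonzero minors lie in $S$ and have finite value. So (1) follows from Theorem \ref{A}.

For (2), order the parameters of $R$ so that the Jacobian matrix of $x_1,\ldots,x_\rho$ has rank $\rho$. Apply Theorem \ref{Int} to these elements, with $k_0=k$ and $f=(x_{\rho+1},\ldots,x_m)$. Lift the MTS of $A$ to $R$ by Lemma \ref{Lift}. Then $(u,z,f)$ is an rsp of $R'$, whose first $\rho$ elements are in monomial form. The ring $k'[[u,z]]\subset\hat S'$ has dimension $\rho$, and $k'[[u,z]][f]$ is finite over it, hence complete. The image of $\hat R'$ lies between $k[[u,z]]$ and this finite extension. So it has dimension $\rho$.
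\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{Stable}, we may assume that $R$ is stable. By Lemmas \ref{Cof} and \ref{Stable}, we may then assume that $S$ dominates $R$ and is stable. The residue field extension remains finitely generated.

Choose $k_0\subset R$ with $k(R)$ algebraic over $k_0$, and let $\kappa$ be its algebraic closure in $\hat R$. Choose a coefficient field $k\supset k_0$ of $\hat S$ as in Section \ref{Not}. Since $H(R)$ is regular, we can order an rsp of $R$ so that
$$
H(R)=\big(x_j-\phi_j(x_1,\ldots,x_d)\ :\ j>d\big),\qquad\phi_j\in\kappa[[x_1,\ldots,x_d]].
$$

We record how this ideal transforms. Let $\rho\le d$, and let $A\to A'$ be an MTS of $A=k_0[x_1,\ldots,x_\rho]_{(x_1,\ldots,x_\rho)}$. The residue field of $\nu$ on $Q(R)$ is algebraic over $k_0$, so an rsp $\xi$ of $A'$ has $\rho$ elements. The ring $R'$ given by Lemma \ref{Lift} has rsp $(\xi,x_{\rho+1},\ldots,x_m)$. Let $\kappa'$ be the algebraic closure of $k_0$ in $\hat R'$. The $\phi_j$ become series in $\kappa'[[\xi,x_{\rho+1},\ldots,x_d]]$. By stability,
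\begin{equation}\label{HR}
H(R')=(x_j-\phi_j\ :\ j>d).
\end{equation}

Let $\overline S=\hat S/H(S)\subset W$. This is a power series ring over $k$. Since $S$ is dense in $\overline S$, the residue field of $\nu$ on $Q(\overline S)$ is algebraic over $k$. Let $\rho$ be the rank of the Jacobian matrix of $x_1,\ldots,x_d$ in $\overline S$. We claim that $\rho=d$.

Suppose that $\rho<d$. Reorder $x_1,\ldots,x_d$ so that the first $\rho$ of them have a Jacobian matrix of rank $\rho$. Apply Theorem \ref{Int} to these elements of $\overline S$, with $f=x_{\rho+1}$. We obtain an MTS $A\to A'$, an rsp $\xi$ of $A'$, a finite extension $k'\subset W$ of $k$, and a monic polynomial
$$
F\in k'[[X_1,\ldots,X_\rho]][Z]\qquad\text{with}\qquad F(\xi,x_{\rho+1})=0\text{ in }W.
$$
By (\ref{HR}), evaluation at $(\xi,x_{\rho+1})$ is injective on $\kappa'[[X,Z]]$. The fields $\kappa'$ and $k'$ are algebraic over $k$, so they generate a field $L\subset W$. It is finitely generated over $\kappa'$, because $k(S)$ is finitely generated over $k(R)$. By Lemma \ref{Coef}, evaluation is injective on $L[[X,Z]]$. This contradicts the existence of $F$, and proves the claim.

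By the chain rule, some $d\times d$ minor of the Jacobian matrix of $x_1,\ldots,x_d$ in $\hat S$ is therefore not in $H(S)$. Apply Theorem \ref{Main} to $x_1,\ldots,x_d\in S$, and lift the MTS of $A$ to $R$. Then $S'$ dominates $R'$. Conclusion (1) holds because $A'\subset S'$ is prepared, and conclusion (2) is (\ref{HR}).
\end{proof}

\begin{Example}\label{Rank2}
Define $R=k[[x_1,x_2,x_3]]\to S=k[[u,v,w]]$ by
$$
x_1=u,\qquad x_2=uv,\qquad x_3=uve^v+w^2.
$$
The Jacobian determinant is $2uw$. So this extension can be monomialized along every rank 1 valuation dominating $S$.

Modulo $w$ we obtain the map (\ref{Osg}). It is injective, since a form $F$ of degree $i$ goes to $u^iF(1,v,ve^v)$ and $e^v$ is transcendental over $k(v)$. Thus $wS\cap R=0$. Let $\nu$ be the composite of ${\rm ord}_w$ with the order valuation of $k[[u,v]]$. It has rank 2. For any sequence of monoidal transforms $S\to S'$ along $\nu$, choose a prime $\fq$ of $\hat S'$ lying over the center of ${\rm ord}_w$. Then $w\in\fq$ and $\fq\cap R=0$. By Lemma \ref{Nec}, the extension cannot be monomialized along $\nu$. The same argument applies to convergent series.
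\end{Example}

\begin{Example}\label{Res}
Embed $R=\mathbf Q[x,y]_{(x,y)}$ in $S=\overline{\mathbf Q}[[x]]$ by $y=\sum\sqrt{p_i}\,x^i$, where $p_i$ is the $i$-th prime. Let $\nu={\rm ord}_x$. The residue field of $\nu$ on $Q(R)$ contains every $\sqrt{p_i}$. The conclusions of Theorem \ref{B} would force $d=1$. They would then embed the valued field $Q(R)$ in a Laurent series field in one variable over a number field, which is impossible.
\end{Example}

\begin{thebibliography}{HOST}

\bibitem[ATW]{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Relative desingularization and principalization of ideals}, arXiv:2003.03659.

\bibitem[BB]{BB} A. Belotto da Silva and E. Bierstone, \emph{Monomialization of a quasianalytic morphism}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[C1]{C1} S. D. Cutkosky, \emph{Local monomialization and factorization of morphisms}, Ast\'erisque 260 (1999).

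\bibitem[C2]{C2} S. D. Cutkosky, \emph{Local monomialization of transcendental extensions}, Ann. Inst. Fourier 55 (2005). Section numbers refer to arXiv:math/0212184.

\bibitem[C3]{C3} S. D. Cutkosky, \emph{Local monomialization of analytic maps}, Adv. Math. 307 (2017).

\bibitem[C4]{C4} S. D. Cutkosky, \emph{A stronger local monomialization theorem}, arXiv:1612.00678.

\bibitem[C5]{C5} S. D. Cutkosky, \emph{Counterexamples to local monomialization in positive characteristic}, Math. Ann. 362 (2015).

\bibitem[CG]{CG} S. D. Cutkosky and L. Ghezzi, \emph{Completions of valuation rings}, Contemp. Math. 386 (2005).

\bibitem[HOST]{HOST} F. J. Herrera Govantes, M. A. Olalla Acosta, M. Spivakovsky and B. Teissier, \emph{Extending a valuation centred in a local domain to the formal completion}, Proc. London Math. Soc. 105 (2012).

\bibitem[H]{H} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).

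\bibitem[Sa]{Sa} J.-C. San Saturnino, \emph{Uniformisation locale des sch\'emas quasi-excellents de caract\'eristique nulle}, preprint.

\bibitem[Te]{Te} M. Temkin, \emph{Functorial desingularization over $\mathbf Q$: boundaries and the embedded case}, Israel J. Math. 224 (2018).

\bibitem[To]{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem[TZ]{TZ} Y. Tschinkel and Z. Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.

\bibitem[Z]{Z} O. Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. 41 (1940).

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra, Volume II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
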